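# THE TIME REQUIRED FOR PROTECTIVE OBSERVATION IN GENERALIZED QUANTUM THEORY

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Anandan extended protective observation to a quantum theory whose evolution preserves the symplectic structure of the state space but not necessarily its metric. His argument was perturbative and applied to an eigenstate of a protecting Hamiltonian. It is shown here that in this theory every state of a single system can be observed, with no disturbance and no protecting Hamiltonian, and the least time needed is found. If the evolution may stretch distances at the rate $\kappa$, then a prescribed distribution of outcomes $p(j|\psi)$ needs a time between $\kappa^{-1}\ln\Lambda$ and $\kappa^{-1}(\ln\Lambda+18)$, where $\Lambda\ge1$ is the Lipschitz constant of $\sqrt p$. In particular, determining a state of $d$ levels to accuracy $\varepsilon$ takes the time $\kappa^{-1}\ln(\sqrt d/\varepsilon)$, up to a universal multiple of $\kappa^{-1}$. A logarithmic time is also attained with any one nonlinear Hamiltonian, a three-level pointer and fast ordinary controls.

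## 0. INTRODUCTION

An ordinary measurement entangles a system with a pointer, so that reading the pointer changes the system. A protective measurement [1] suppresses this entanglement by keeping the system in an eigenstate of a Hamiltonian and coupling to it slowly. The pointer then records an expectation value of a single system.

Anandan [2] carried this idea over to the theory of Kibble and Weinberg [3], in which any real differentiable function on the projective Hilbert space $\mathcal P$ may be an observable or a Hamiltonian. He argued that such a generalized observable can also be measured protectively. His argument has three limitations. First, the state must be an eigenstate of an ordinary Hamiltonian. Second, the absence of entanglement is obtained only to first order in perturbation theory. Third, the duration is not related to the accuracy.

In the linear theory the third question now has a good answer. For a ground state protected by a gap $\Delta$, Chen and King [4] showed that an expectation value can be read to accuracy $\varepsilon$ in a time of order $1/(\Delta\varepsilon)$. Wada and Yoshioka [5] showed that the whole state of $d$ levels takes a time of order $d/(\Delta\varepsilon)$. Both results are optimal up to logarithmic factors.

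In the generalized theory, Mielnik [6] pointed out that nonlinear evolution can make nonorthogonal states distinguishable, and Abrams and Lloyd [7] that it can do so exponentially fast. The closest quantitative result is due to Childs and Young [8]. They found the optimal way to distinguish two given qubit states with the Gross–Pitaevskii nonlinearity, and matching logarithmic bounds for a family of related nonlinearities. Their procedure is adapted to the given pair and does not preserve the state. Nonlinear Hamiltonian evolution is also known to permit cloning [9], and Kent [10] has studied hypothetical devices that read out a state without changing it.

Here I shall remove all three limitations, by determining the least time for *every* measurement, performed on all states at once and without disturbance. The coefficient of the leading term is exact, and the remainder is bounded independently of the measurement and of the dimension. The result is stated in section 1. The measurement is constructed in section 2 and shown to be optimal in section 3. It is applied to observables, states and copies in section 4. In section 5 I suppose that only one nonlinear Hamiltonian is available. Section 6 returns to the criticisms of protective observation.

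## 1. MEASUREMENT IN THE GENERALIZED THEORY

Let the system have a Hilbert space $\mathcal H$ of dimension $d\ge2$, and put $\hbar=1$. I denote a state and a unit vector representing it by the same letter. The Fubini–Study distance is
$$\theta(\psi,\psi')=\arccos|\langle\psi|\psi'\rangle| .$$
It is the least length of a curve on the unit sphere joining the two rays.

The apparatus has finite dimension and starts in a fixed state $|0\rangle$. A Hamiltonian $h$ is a real function, with Lipschitz gradient, on the state space of system and apparatus together. If $F$ is a phase-invariant function of the vector $\Psi$ that equals $h$ on unit vectors, the evolution is
$$\dot\Psi=-\tfrac i2\nabla F(\Psi). \tag{1.1}$$
The gradient refers to the real inner product $X\cdot Y=\mathrm{Re}\langle X|Y\rangle$. Phase invariance implies that the norm is conserved. For $F=\langle\Psi|H|\Psi\rangle$ this is Schrödinger's equation.

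Define the *distortion rate* $\kappa(h)$ as the least $\kappa$ for which the flow $\Phi_t$ satisfies
$$\theta(\Phi_t\Psi,\Phi_t\Psi')\le e^{\kappa|t|}\,\theta(\Psi,\Psi') \tag{1.2}$$
for all states and times. By Wigner's theorem, it vanishes exactly when $h$ is an ordinary expectation value. Some bound on the distortion is needed to give duration a meaning, because multiplying $h$ by a large number speeds up its flow.

Fix $\kappa>0$. A *procedure* is a finite sequence of steps, each chosen in the light of earlier outcomes. A step is of one of two kinds:

(a) evolution for a chosen time under a Hamiltonian with $\kappa(h)\le\kappa$;

(b) an instantaneous ordinary measurement, given by operators $K_j$ with $\sum_jK_j^\dagger K_j=1$, with the usual probabilities and change of state. Unitary pulses are a special case.

The output is a function of the record of outcomes. The *duration* is the largest total time over all records.

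Suppose we want the output $j=1,\dots,m$ to occur with a prescribed probability $p(j|\psi)$, which need not be linear in $|\psi\rangle\langle\psi|$. Put
$$\Lambda(p)=\sup_{\psi\ne\psi'}\frac{\big\|\sqrt{p(\cdot|\psi)}-\sqrt{p(\cdot|\psi')}\big\|}{\theta(\psi,\psi')}, \tag{1.3}$$
with the Euclidean norm in $\mathbb R^m$. This compares the statistical distance between the outputs with the distance between the states. Ordinary measurements on one system have $\Lambda\le1$ [11].

Let $T(p)$ be the infimum of the durations of procedures whose output has the law $p$. The main result is that, whenever $1\le\Lambda(p)<\infty$,
$$\boxed{\;\ln\Lambda(p)\;\le\;\kappa\,T(p)\;\le\;\ln\Lambda(p)+18\;} \tag{1.4}$$
The upper bound is achieved with a single reading of the pointer, and with the system remaining exactly in its initial state throughout. The lower bound holds even for procedures that destroy the state.

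## 2. PROTECTIVE OBSERVATION OF AN ARBITRARY STATE

Let the pointer have the orthonormal states $|0\rangle,|1\rangle,\dots,|m\rangle$, and identify $e\in\mathbb R^m$ with $\sum_{j\ge1}e_j|j\rangle$.

**Theorem 1.** *Let $e(\psi)\in\mathbb R^m$ be a unit vector depending on the state $\psi$. Suppose that, for some $\Lambda\ge1$ and all states,*
$$e(\psi)\cdot e(\psi')\ge0,\qquad \|e(\psi)-e(\psi')\|\le\Lambda\,\theta(\psi,\psi').$$
*Then there are three Hamiltonians of distortion rate at most $\kappa$ which, applied in succession for a total time less than $(\ln\Lambda+18)/\kappa$, take $\psi\otimes|0\rangle$ to $\psi\otimes e(\psi)$ for every $\psi$. At all times the combined state is the product of $\psi$ with a pointer state.*

Taking $e_j=\sqrt{p(j|\psi)}$ and reading the pointer gives the upper bound in (1.4).

The state will move along the curve
$$\Psi=\psi\otimes\chi,\qquad \chi=\cos\varphi\,|0\rangle+\sin\varphi\,e(\psi),\qquad 0\le\varphi\le\pi/2. \tag{2.1}$$
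The vector $e(\psi)$ varies rapidly with $\psi$, but $e(\psi)/\Lambda$ does not. So the *whole* outcome distribution can be written into the pointer in a time of order $1/\kappa$, provided its amplitude is only $1/\Lambda$. This amplitude is then amplified at the full rate $\kappa$, and finally the rotation is completed.

**The amplification.** Write a general vector as $\Psi=\sum_{j\ge0}\Psi_j\otimes|j\rangle$, and define
$$F_2=\kappa\,\mathrm{Im}\sum_{j\ge1}u_j^2,\qquad u_j=\langle\Psi_0|\Psi_j\rangle .$$
This is a many-level form of two-axis twisting [12]. Equation (1.1) becomes
$$\dot\Psi_0=-\kappa\sum_{j\ge1}u_j\Psi_j,\qquad \dot\Psi_j=\kappa\,\bar u_j\Psi_0 . \tag{2.2}$$
On (2.1) we have $u_j=e_j\sin\varphi\cos\varphi$. Hence (2.1) solves (2.2) if $\dot\varphi=\kappa\sin\varphi\cos\varphi$, that is,
$$\tan\varphi(t)=e^{\kappa t}\tan\varphi(0). \tag{2.3}$$

The distortion must be bounded on the entire state space. Let $v$ solve the linearization of (2.2) about any solution of unit norm. The variation of $u_j$ is $\alpha_j+\beta_j$, where $\alpha_j=\langle\Psi_0|v_j\rangle$ and $\beta_j=\langle v_0|\Psi_j\rangle$. The terms containing $u_j$ itself cancel in $\mathrm{Re}\langle v|\dot v\rangle$, leaving
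$$\tfrac12\frac{d}{dt}\|v\|^2=\kappa\,\mathrm{Re}\sum_{j\ge1}(\alpha_j^2-\beta_j^2).$$
By the Schwarz inequality,
$$\sum_{j\ge1}\big(|\alpha_j|^2+|\beta_j|^2\big)\le\|\Psi_0\|^2\sum_{j\ge1}\|v_j\|^2+\|v_0\|^2\sum_{j\ge1}\|\Psi_j\|^2\le\|v\|^2 .$$
Curves on the unit sphere are therefore stretched by at most $e^{\kappa|t|}$, which gives (1.2).

**The first and last stages.** I shall prescribe the velocity on the states (2.1) and extend it to a Hamiltonian flow. The extension must not lose a factor depending on the dimension. The following case of Wells's theorem [13] ensures this.

*Let $E$ be a subset of a real Hilbert space, let $M>0$, and let $G$ be a vector field on $E$. Suppose that for all $X,Y\in E$*
$$2\,\big|(G(X)+G(Y))\cdot(Y-X)\big|+\frac{\|G(X)-G(Y)\|^2}{M}\le M\|X-Y\|^2. \tag{2.4}$$
*Then there is a differentiable function $F$ on the whole space, with $M$-Lipschitz gradient, such that $F=0$ and $\nabla F=G$ on $E$.*

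Let $E$ consist of the vectors (2.1), with $\psi$ ranging over all unit vectors, in either of two cases:

(I) $0\le\varphi\le\pi/2$, with the angular speed $\omega=\kappa/(10\Lambda)$;

(II) $\pi/4\le\varphi\le\pi/2$, with the angular speed $\omega=\kappa/10$.

In each case put
$$G=2i\omega\,\psi\otimes\xi,\qquad \xi=\partial\chi/\partial\varphi=-\sin\varphi\,|0\rangle+\cos\varphi\,e(\psi).$$

Take two points of $E$, and let $r=\|\Psi-\Psi'\|$. Then
$$r^2=2-2(\chi\cdot\chi')\,\mathrm{Re}\langle\psi|\psi'\rangle,\qquad 0\le\chi\cdot\chi'\le1 .$$
It follows that $\|\chi-\chi'\|\le r$ and $2\sin\frac12\theta(\psi,\psi')\le r$. Also $\|\psi-\psi'\|\le\sqrt2\,r$, as is seen by treating the two signs of $\mathrm{Re}\langle\psi|\psi'\rangle$ separately. Moreover,
$$\|\chi-\chi'\|^2=4\sin^2\tfrac12(\varphi-\varphi')+\sin\varphi\sin\varphi'\,\|e-e'\|^2 . \tag{2.5}$$
An angle in $[0,\pi/2]$ is at most $1.12$ times its chord, so
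$$\theta(\psi,\psi')\le1.12\,r,\qquad |\varphi-\varphi'|\le1.12\,r .$$
In case (I) the hypothesis on $e$ gives $\|e-e'\|\le1.12\Lambda r$. In case (II), equation (2.5) gives $\|e-e'\|\le\sqrt2\,r$. In both cases, therefore,
$$\|G-G'\|\le2\omega\big(\|\psi-\psi'\|+|\varphi-\varphi'|+\|e-e'\|\big)\le0.8\,\kappa r. \tag{2.6}$$
In particular $G$ is a well defined function on $E$.

The symplectic structure enters through the first term of (2.4). Since $\xi$ and $\chi$ are real and orthogonal,
$$G\cdot(\Psi'-\Psi)=2\omega\;\mathrm{Im}\langle\psi|\psi'\rangle\;\,\xi\cdot(\chi'-\chi).$$
The two factors after $2\omega$ are bounded in modulus by $\sqrt2\,r$ and $r$. Hence
$$|G\cdot(\Psi'-\Psi)|\le0.3\,\kappa r^2, \tag{2.7}$$
and likewise for $G'$. With $M=2\kappa$, the left side of (2.4) is at most $(1.2+0.32)\kappa r^2$. So (2.4) holds.

Now average the resulting $F$ over the phase of $\Psi$. The set $E$ is invariant and $G(e^{i\alpha}\Psi)=e^{i\alpha}G(\Psi)$. The average therefore still has gradient $G$ on $E$, and its gradient is still $2\kappa$-Lipschitz. The right side of (1.1) is then $\kappa$-Lipschitz, so the distortion rate is at most $\kappa$. On $E$, equation (1.1) reads $\dot\Psi=\omega\,\psi\otimes\xi$. By uniqueness, its solutions starting in $E$ are the curves (2.1) with $\dot\varphi=\omega$, until $\varphi$ reaches $\pi/2$.

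**The total time.** Apply Hamiltonian (I) until $\tan\varphi=1/\Lambda$. This takes at most $10/\kappa$. Apply $F_2$ until $\varphi=\pi/4$, which by (2.3) takes $\kappa^{-1}\ln\Lambda$. Apply Hamiltonian (II) until $\varphi=\pi/2$, which takes $10\pi/(4\kappa)<8/\kappa$. None of the three times depends on $\psi$. This proves Theorem 1.

The situation considered by Anandan is included. If an ordinary Hamiltonian having $\psi$ as an eigenstate also acts on the system, it only multiplies (2.1) by a phase.

## 3. CAN THE OBSERVATION BE MADE FASTER?

One might hope to gain time by intermediate measurements, by feedback, or by a protecting Hamiltonian, which itself carries information about the state. For two states and unitary controls, the exponential bound below is the argument of Childs and Young [8]. It extends to all of these resources.

**Theorem 2.** *The output of any procedure of duration $T$ satisfies $\Lambda(p)\le e^{\kappa T}$. If the system is also subject to the protecting Hamiltonian $H_\psi=-\Delta|\psi\rangle\langle\psi|$, where $\psi$ is its initial state, then*
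$$\Lambda(p)\le e^{\kappa T}+\frac\Delta\kappa\,(e^{\kappa T}-1). \tag{3.1}$$

To prove this, extend every branch of the procedure to the time $T$ by waiting. Take two initial states at distance $\theta$. For a record $R$ up to time $t$, let $\Psi_R$ and $\Psi'_R$ be the two conditional vectors, normalized so that their squared norms are the probabilities of $R$. Define
$$D(t)^2=\sum_R\min_\alpha\|\Psi_R-e^{i\alpha}\Psi'_R\|^2 .$$
If $\theta_R$ is the distance between the two rays, the term belonging to $R$ is
$$\big(\|\Psi_R\|-\|\Psi'_R\|\big)^2+4\|\Psi_R\|\,\|\Psi'_R\|\sin^2\tfrac12\theta_R . \tag{3.2}$$
Initially $D\le\theta$.

A measurement does not increase $D$, because $\sum_j\|K_jX\|^2=\|X\|^2$ for $X=\Psi_R-e^{i\alpha}\Psi'_R$.

Evolution for a time $\tau$ preserves the norms in (3.2) and multiplies $\theta_R$ by at most $e^{\kappa\tau}$. Since $\sin x/x$ is decreasing on $[0,\pi/4]$, it multiplies $\sin\frac12\theta_R$ by at most the same factor. Hence
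$$D(T)\le e^{\kappa T}\theta. \tag{3.3}$$

By (3.2), $D(T)$ bounds the distance between the square roots of the two distributions of records. Grouping records into outputs cannot increase that distance. This proves the first assertion, and with it the lower bound in (1.4).

With protection, the evolution over a short time $\tau$ is, up to $O(\tau^2)$, the previous one followed by $e^{-iH_\psi\tau}$. Since $\|H_\psi-H_{\psi'}\|\le\Delta\theta$, the triangle inequality gives
$$D(t+\tau)\le e^{\kappa\tau}D(t)+\Delta\theta\,\tau+O(\tau^2).$$
Integration yields (3.1), which completes the proof.

The right side of (3.1) is at most $(1+\Delta/\kappa)e^{\kappa T}$. So this protection lowers the bound on $T$ by at most $\kappa^{-1}\ln(1+\Delta/\kappa)$, however high the accuracy. As $\kappa\to0$, (3.1) becomes $\Lambda\le1+\Delta T$. This is the Heisenberg limit of the linear theory, as in [4].

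## 4. OBSERVABLES, STATES AND COPIES

Say that a procedure has *accuracy* $\varepsilon$ if, for every initial state, its error is at most $\varepsilon$ with probability at least $2/3$. The procedures constructed in this section do better. Their error is at most $\varepsilon$ with certainty, and they leave the state unchanged.

For the lower bounds I use the Schwarz inequality $\frac12\sum_j|p_j-q_j|\le\|\sqrt p-\sqrt q\|$. By Theorem 2, the outputs for two states at distance $\theta$ then differ by at most $e^{\kappa T}\theta$ in total variation.

**Corollary 1.** *Let $a$ be a nonconstant generalized observable with Lipschitz constant $L$. For all sufficiently small $\varepsilon$, the least time $T$ for measuring $a$ with accuracy $\varepsilon$ satisfies*
$$\ln(L/\varepsilon)-4\le\kappa T\le\ln(L/\varepsilon)+19. \tag{4.1}$$

For the upper bound, let the pointer positions stand for values $a_1<\dots<a_m$, spaced by $\varepsilon$ and covering the range of $a$. When $a(\psi)=a_j+x\varepsilon$ with $0\le x\le1$, put
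$$e(\psi)=\cos\tfrac{\pi x}2\,|j\rangle+\sin\tfrac{\pi x}2\,|j+1\rangle .$$
Theorem 1 applies with $\Lambda=\pi L/(2\varepsilon)$. Both possible readings are within $\varepsilon$ of $a(\psi)$.

For the lower bound, choose a geodesic, of length $\theta_0$ say, between whose ends $a$ changes by at least $L\theta_0/2$. For small $\varepsilon$ there is an integer $k$ with $L\theta_0/(8\varepsilon)\le k<L\theta_0/(4\varepsilon)$. Divide the geodesic into $k$ equal parts. Each has length at most $8\varepsilon/L$, and across one of them $a$ changes by more than $2\varepsilon$. The outputs at the ends of that part must differ by at least $1/3$ in total variation. Hence $e^{\kappa T}\ge L/(24\varepsilon)$, which proves (4.1).

**Corollary 2.** *For $0<\varepsilon\le1/5$, the least time $T$ for determining the state with accuracy $\varepsilon$ in the distance $\theta$ satisfies*
$$\ln(\sqrt d/\varepsilon)-5\le\kappa T\le\ln(\sqrt d/\varepsilon)+19. \tag{4.2}$$

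For the upper bound, put $N=d-1$ and $b=\sin(\varepsilon/2)$. For $\zeta\in\mathcal P$, let $x=\sin^2\theta(\psi,\zeta)$ and
$$f_\psi(\zeta)=Z^{-1/2}\max(b^2-x,0).$$
Under the invariant probability measure on $\zeta$, the variable $x$ has density $Nx^{N-1}$ on $[0,1]$. So $f_\psi$ has unit norm in $L^2(\mathcal P)$ if
$$Z=\frac{2b^{2N+4}}{(N+1)(N+2)} .$$
The gradient of $x$ with respect to $\psi$ has squared length $4x(1-x)\le4x$. By unitary invariance, the $2N$ real directions at $\psi$ contribute equally. The derivative in any unit direction therefore satisfies
$$\|\partial f_\psi\|^2\le\frac1{2NZ}\int_0^{b^2}4x\,Nx^{N-1}dx=\frac{d+1}{b^2}.$$
Divide $\mathcal P$ into finitely many cells of diameter at most $\varepsilon/2$, and let $e_j(\psi)$ be the norm of $f_\psi$ on cell $j$. By the triangle inequality in each cell, Theorem 1 applies with
$$\Lambda=\sqrt{d+1}/b\le2.5\sqrt d/\varepsilon .$$
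Any cell that can be read contains a point within $\varepsilon/2$ of $\psi$. So all its points are within $\varepsilon$ of $\psi$.

For the lower bound I use Assouad's method [14]. Take an orthonormal basis $\eta_0,\dots,\eta_N$ of $\mathcal H$ and the states
$$\psi_\sigma\propto\eta_0+s\sum_{i=1}^N\sigma_i\eta_i,\qquad \sigma_i=\pm1,\qquad s^2=20\varepsilon^2/N .$$
If two of them differ in $k$ signs, their distance satisfies
$$4\sin^2\tfrac12\theta=\frac{4ks^2}{1+Ns^2},$$
which lies between $2ks^2$ and $4ks^2$.

Round the estimate to the nearest $\psi_\sigma$. When the estimate is accurate, the rounded state is within $2\varepsilon$ of the true one, so at most $N/10$ signs are wrong. The mean number of wrong signs is thus at most $\frac23\cdot\frac N{10}+\frac N3=0.4N$.

On the other hand, states differing in one sign are within $2.24s$ of each other. For uniformly random $\sigma$, each sign is therefore wrong with probability at least $\frac12(1-2.24\,s\,e^{\kappa T})$. Consequently $2.24\,s\,e^{\kappa T}\ge0.2$. Since $N\ge d/2$, this gives $e^{\kappa T}\ge\sqrt d/(80\varepsilon)$, and proves (4.2).

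One may also leave the pointer unread. Symplectic cloning produces conjugate copies along with the copies [9,15], so consider the transformation
$$\psi\;\longmapsto\;\psi\otimes(\psi\otimes\bar\psi)^{\otimes n}. \tag{4.3}$$

**Corollary 3.** *The least time $T$ for performing (4.3) exactly, on every state, satisfies $\frac12\ln2n\le\kappa T\le\frac12\ln2n+18$.*

Indeed, $e(\psi)=(\psi\otimes\bar\psi)^{\otimes n}$ has real components in an orthonormal basis of Hermitian matrices, and $e\cdot e'=\cos^{2n}\theta\ge0$. Since $1-\cos^{2n}\theta\le n\theta^2$, Theorem 1 applies with $\Lambda=\sqrt{2n}$. Conversely, any procedure that performs (4.3) has $D(T)^2\ge2-2\cos^{2n+1}\theta$. Letting $\theta\to0$ in (3.3) gives $e^{2\kappa T}\ge2n+1$.

So a time $T$ of generalized evolution is worth $e^{2\kappa T}$ copies of the state, up to a universal factor.

## 5. OBSERVATION WITH A SINGLE NONLINEAR HAMILTONIAN

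So far the Hamiltonians were designed for the measurement, as the generalized theory allows. Suppose instead that nature supplies only one, of no special form. The coefficient in (4.2) is then lost, but the logarithmic law survives.

**Theorem 3.** *Let the pointer have three levels, and let $h$ be any Hamiltonian of system and pointer that is not an ordinary expectation value. There is a constant $C$, depending only on $h$ and $d$, with the following property. For all $\varepsilon,\eta,\delta\in(0,\frac12)$ there is a procedure of duration at most $C\ln(1/(\varepsilon\eta))$ that uses only the flow of $h$, unitary pulses and measurements of the pointer. For every $\psi$, it determines $\psi$ to within $\varepsilon$ with probability at least $1-\eta$, and leaves the system with mean fidelity at least $1-\delta$ to $\psi$.*

The duration does not depend on $\delta$. Its dependence on $\varepsilon$ is optimal, by Corollary 2 with $\kappa=\kappa(h)$.

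**Simulating quadratic Hamiltonians.** Let $\mathcal K=\mathcal H\otimes\mathrm{span}(|0\rangle,|1\rangle)$. I first show that there is a $\gamma>0$ such that $h$ simulates the Hamiltonian $\gamma\langle B_1\rangle\langle B_2\rangle$ on $\mathcal K$, for all Hermitian $B_1,B_2$ of norm at most one. The method is the group averaging used to simulate linear Hamiltonians [16].

The square integrable real functions on the combined state space are the orthogonal sum of spaces $V_0,V_1,\dots$. Here $V_k$ consists of the harmonic polynomials that are homogeneous of degree $k$ in each of $\Psi$ and $\bar\Psi$. Their complexifications are inequivalent irreducible representations of the unitary group [17]. The expectation values form $V_0+V_1$, so $h$ has a nonzero component $h_k$ for some $k\ge2$.

Let $z$ be orthonormal coordinates on $\mathcal K$, and let $w$ be one coordinate orthogonal to $\mathcal K$. Put
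$$P(z)=\langle z|B_1|z\rangle\langle z|B_2|z\rangle\,\|z\|^{2k-4},\qquad \mathcal L=\sum_i\frac{\partial^2}{\partial z_i\,\partial\bar z_i},$$
$$f=\sum_{j=0}^k\frac{(-1)^j}{(j!)^2}\,|w|^{2j}\mathcal L^jP .$$
Since $\partial_w\partial_{\bar w}|w|^{2j}=j^2|w|^{2j-2}$, the Laplacian of $f$ telescopes to zero. Thus $f\in V_k$. Also $f=P+O(|w|^2)$, so the flow of $f$ preserves $\mathcal K$ and agrees there with that of $P$.

For unitary $U$, define
$$\mu(U)=\dim V_k\;\frac{(h_k\circ U,\,f)}{(h_k,h_k)},$$
where the brackets denote the $L^2$ inner product. Schur's orthogonality relations give $\int\mu\,dU=0$ and $\int\mu(U)\,h\circ U\,dU=f$. By compactness, one $\gamma>0$ ensures $\gamma|\mu|\le1$ for all the allowed $B_1,B_2$. Then $(1+\gamma\mu)\,dU$ is a probability measure, and it averages $h\circ U$ to $\gamma f$ plus a constant.

The flow of $h\circ U$ is $U^{-1}\Phi_tU$, and so is obtained with two pulses. The vector fields of these flows are jointly continuous in $U$ and the state, and have a common Lipschitz constant. Replace the integral by finite averages, and switch rapidly among the terms. By Gronwall's inequality and the Lie–Trotter formula, the resulting maps converge uniformly to the flow of $\gamma f$, *in the same total time*. I shall use the limiting flows and remove this idealization at the end.

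**Writing an expectation value.** Take $B_1=A\otimes1$, with $\|A\|\le1$, and $B_2=1\otimes\sigma_y$. This is a coupling of the product form used in [2]. The evolution is
$$i\dot\Psi=\gamma\big(\langle B_2\rangle B_1+\langle B_1\rangle B_2\big)\Psi. \tag{5.1}$$
For a real pointer state $\cos\varphi|0\rangle+\sin\varphi|1\rangle$ we have $\langle\sigma_y\rangle=0$. So $\psi$ stays fixed, while $\dot\varphi=\gamma\langle A\rangle$. After the time $\pi/(4\gamma)$, the slope $y=\tan\varphi$ has the value
$$x=\tan\big(\tfrac\pi4\langle A\rangle\big)\in[-1,1].$$

**Testing the pointer without changing it.** With $B_1=\pm1\otimes\sigma_x$, equation (5.1) gives $\dot\varphi=\pm\gamma\sin2\varphi$. This multiplies $y$ by $e^{\pm2\gamma t}$ and again leaves $\psi$ fixed. Together with rotations of the pointer, these flows perform any given real fractional linear transformation of $y$ with positive determinant, in a finite time. This follows from the singular value decomposition.

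Now measure the pointer with the operators $\mathrm{diag}(2,1)/\sqrt5$ and $\mathrm{diag}(1,2)/\sqrt5$, each extended by $1/\sqrt2$ on the third level. The first outcome has probability $(5+3\cos2\varphi)/10$. The slope is halved or doubled according to the outcome, and the flow just described undoes this change exactly. A preliminary rotation, reversed afterwards, replaces $\cos2\varphi$ by $\sin2\varphi$.

A fixed number of these tests therefore determines $\varphi$ modulo $\pi$ to any fixed precision with high probability, and leaves it unchanged. Choose this number so that, for every $y$, the estimated slope $\hat y$ has probability at least $127/128$ of satisfying
$$|\hat y|\le3\ \text{ and }\ |y-\hat y|\le\tfrac12,\qquad\text{or}\qquad|\hat y|>3\ \text{ and }\ |y|\ge2. \tag{5.2}$$

**Reading successive digits.** The remaining step is a search that can recover from errors, of a kind familiar in control theory and computing [18]. Keep two known numbers $c$ and $s$ such that $y=(x-c)/s$, starting with $c=0$ and $s=1$. In each round obtain $\hat y$, and proceed as follows.

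(i) If $|\hat y|\le3$, transform $y$ into $2(y-\hat y)$, replace $c$ by $c+s\hat y$, and halve $s$.

(ii) Otherwise halve $y$ and double $s$.

There are only finitely many possible values of $\hat y$, so a round takes a bounded time. Consider
$$W=s\max(1,y^2)\ge|x-c|,$$
which is initially $1$. When (5.2) holds, either move at least halves $W$. In any event $W$ grows by at most a factor $32$, because $|y-\hat y|\le4\max(1,|y|)$ in move (i). Each round thus multiplies the mean of $W$ by at most $\frac12+\frac{32}{128}=\frac34$. After $n$ rounds, the mean of $|x-c|$ is at most $(3/4)^n$.

Read and reset the pointer, and repeat with $A$ running through a basis of $d^2$ Hermitian operators. Their expectation values determine $|\psi\rangle\langle\psi|$ linearly. By Markov's inequality, $n=O(\ln(1/(\varepsilon\eta)))$ rounds for each operator suffice to determine $\psi$ to within $\varepsilon$ with probability $1-\eta/2$. The system is exactly in the state $\psi$ on every branch.

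Finally, this procedure has finitely many steps and branches. When the limiting flows are replaced by increasingly fine pulse sequences, its unnormalized conditional states converge uniformly in $\psi$. A fine enough sequence therefore raises the failure probability by at most $\eta/2$ and lowers the mean fidelity by at most $\delta$, with no increase in duration. This proves Theorem 3.

## 6. MUST THE STATE BE KNOWN IN ADVANCE?

The main criticism of protective observation is that the protecting Hamiltonian already contains the state which the measurement is supposed to reveal [19]. In the linear theory this has force, since an unknown and unprotected state cannot be observed without disturbance. In the generalized theory it does not apply. The Hamiltonians of section 2, and the procedure of section 5, are the same for every state.

These conclusions concern the theory of [2,3], with ordinary measurement rules for reading the pointer. They are not evidence that nature is nonlinear, and they do not remove the known difficulties with superluminal signalling [20]. Also, I have minimized only the time. The apparatus of Theorem 1 has one level for each outcome. The pulses of Theorem 3 must become faster as the accuracy improves or the disturbance is reduced, and I have not found the best constant for a given $h$.

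Within these limits, the metric of the state space determines what can be observed. If the evolution preserves it, an arbitrary state of a single system cannot be determined. If the evolution may stretch it at the rate $\kappa$, every state can be observed without disturbance, in the time given by (1.4).
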